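\documentclass[a4paper,amsmath,amssymb,12pt,tightenlines]{revtex4}
\begin{document}
\title{Dragging of inertial frames and Mach's principle in Rastall's gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Majern\'{\i}k and Richterek~\cite{mr} argued that Rastall's equations are Machian because their source appears to depend on the gravitational potential. We replace this coordinate-dependent criterion by inequalities between the potential and the motion of inertial frames, valid for every admissible Rastall parameter $\alpha$. Consider a stationary axisymmetric fluid of any shape, field strength and rotation law, which obeys the effective null energy condition and has non-negative effective pressure. We prove from the full nonlinear equations that the dragging rate on the axis satisfies $1-|\omega|/\Omega_*\geq\exp[-h(2+2H-h)]$. Here $\Omega_*$ is the largest angular velocity of the fluid, $h$ is the depth of the potential at the given point and $H$ is its greatest depth. Perfect dragging therefore requires infinite redshift. For slowly rotating stars with central redshift $z_c$ we find the exact range of the central dragging, $4z_c/(3+4z_c)<\omega_c/\Omega<1-(1+z_c)^{-4/3}$. Both results include general relativity, and neither contains $\alpha$.
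\end{abstract}

\maketitle

\section{Introduction}

According to Mach's principle, the surrounding masses should decide which frames are inertial. The idea becomes measurable when these masses rotate, since a gyroscope then turns with them at a fraction of their angular velocity. This dragging is called perfect if the fraction equals one. Thirring~\cite{thirring} found the fraction $4M/3R$ inside a light shell, and Sciama~\cite{sciama} made the link between inertia and potential the basis of a Machian model. Brill and Cohen~\cite{brill} showed that a slowly rotating thin shell drags perfectly in the limit in which it approaches its Schwarzschild radius.

Much less is known for general bodies. Hansen and Winicour~\cite{hansen} obtained $0<\omega<\Omega$ for the dragging rate $\omega$ of a fluid rotating rigidly with angular velocity $\Omega>0$. Pareja~\cite{pareja} completed the proof and extended it to a class of differential rotation laws. These inequalities do not say how close $\omega$ can come to $\Omega$ in a field of given strength. Meinel~\cite{meinel} characterized the black hole limit of rigidly rotating cold fluids by infinite surface redshift, which concerns the limit itself and gives no such estimate.

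Rastall's theory~\cite{rastall} allows the energy-momentum tensor to have non-zero divergence. Majern\'{\i}k and Richterek~\cite{mr} derived its equations for static spherical stars and proposed that it is more Machian than Einstein's theory. It is now well understood that its equations are Einstein's equations with a redefined source~\cite{visser}, although the matter models need not correspond~\cite{nogales}. Rapidly rotating Rastall stars have been computed numerically~\cite{silva}.

Our aim is to determine how the potential controls the inertial frames. Let $N$ be the lapse function, so that $\ln N$ is the relativistic potential, and put
\begin{equation}
h=-\ln N,\qquad H=\max h .
\end{equation}
Let $\Omega_*$ be the supremum of $|\Omega|$ over the fluid. We show that at every point of the rotation axis
\begin{equation}\label{main}
1-\frac{|\omega|}{\Omega_*}\;\geq\;\exp\left[-h\,(2+2H-h)\right].
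\end{equation}
No equation of state is assumed and no expansion is made. For slow rigid rotation we obtain optimal bounds from both sides. To our knowledge both results are new also in general relativity.

Section~\ref{sec:eq} collects the field equations and our assumptions. Inequality~(\ref{main}) is proved in Section~\ref{sec:axi}, and slow rotation is treated in Section~\ref{sec:slow}. In Section~\ref{sec:mach} we return to the argument of Ref.~\cite{mr} and draw the consequences for Mach's principle. We use $c=G=1$ and the signature $-+++$.

\section{Rastall's equations for a rotating fluid}
\label{sec:eq}

In the notation of Ref.~\cite{mr} the field equations are
\begin{equation}\label{rastall}
G_{\mu\nu}=\frac{8\pi}{\alpha}\,{\cal T}_{\mu\nu},\qquad
{\cal T}_{\mu\nu}=T_{\mu\nu}+\frac{1-\alpha}{2}\,g_{\mu\nu}T,\qquad \alpha\neq0,\ \frac32 .
\end{equation}
If $T_{\mu\nu}$ describes a perfect fluid with density $\varrho$ and pressure $p$, then ${\cal T}_{\mu\nu}$ describes one with the same four-velocity and with density and pressure
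\begin{equation}\label{eff}
{\cal R}=\frac{3-\alpha}{2}\,\varrho-\frac{3(1-\alpha)}{2}\,p,\qquad
{\cal P}=-\frac{1-\alpha}{2}\,\varrho+\frac{5-3\alpha}{2}\,p .
\end{equation}
Note that ${\cal R}+{\cal P}=\varrho+p$. We impose the conditions
\begin{equation}\label{ec}
\frac{\varrho+p}{\alpha}\geq0,\qquad \frac{\cal P}{\alpha}\geq0 .
\end{equation}
For $\alpha=1$ they are the null energy condition and $p\geq0$. The map~(\ref{eff}) has determinant $3-2\alpha\neq0$. Hence every ordinary star of general relativity gives a solution obeying~(\ref{ec}) for each $\alpha$.

A stationary axisymmetric fluid in circular motion is described in the usual quasi-isotropic coordinates by
\begin{equation}\label{metric}
{\rm d}s^2=-N^2{\rm d}t^2+\frac{\sigma^2}{N^2}\left({\rm d}\varphi-\omega\,{\rm d}t\right)^2+A^2\left({\rm d}x^2+{\rm d}z^2\right),\qquad N={\rm e}^{\nu},\quad\sigma=xB .
\end{equation}
The functions depend on the cylindrical radius $x\geq0$ and on $z$, and we write $x=r\sin\vartheta$, $z=r\cos\vartheta$. The quantities $N$, $\sigma$ and $\omega$ are fixed by the scalar products of the two Killing vectors. A gyroscope held on the axis precesses at the rate $\omega$ relative to the distant stars. The fluid has angular velocity $\Omega(x,z)$, which may change sign, and local speed $v=\sigma(\Omega-\omega)/N^2$.

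We call the configuration {\it regular} if the following conditions hold.
\begin{itemize}
\item[(i)] $N$, $A$ and $B$ are positive, and $A$ is continuous. As axisymmetric functions on $\mathbb R^3$, $N$, $B$ and $\omega$ belong to $W^{2,q}_{\rm loc}$ for all finite $q$. They are thus of class $C^{1,a}$ for $0<a<1$, and jumps of the density are allowed.
\item[(ii)] The fluid occupies a bounded region, not necessarily connected. In it $\varrho$, $p$ and $\Omega$ are bounded and $\sup|v|<1$.
\item[(iii)] At infinity $N-1$, $B-1$ and $\omega$ are $O(r^{-1})$. Their first and second derivatives are $O(r^{-2})$ and $O(r^{-3})$.
\end{itemize}

From now on $\nabla$ is the flat gradient in the $(x,z)$ half-plane. Define
\begin{gather}
\mu=\frac{4\pi}{\alpha}\,A^2\,\frac{\varrho+p}{1-v^2}\geq0,\qquad P=\frac{8\pi}{\alpha}\,A^2{\cal P}\geq0,\\
\Delta_\sigma f=\frac1\sigma\nabla\cdot(\sigma\nabla f),\qquad
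Lf=\frac{N^4}{\sigma^3}\nabla\cdot\left(\frac{\sigma^3}{N^4}\nabla f\right).
\end{gather}
Inserting ${\cal R}/\alpha$ and ${\cal P}/\alpha$ into the standard equations of a rotating star~\cite{butterworth}, we obtain
\begin{align}
\nabla^2\sigma&=2P\sigma,\label{eqs}\\
\Delta_\sigma\nu&=S\equiv\mu(1+v^2)+P+\frac{\sigma^2}{2N^4}|\nabla\omega|^2,\label{eqn}\\
L\omega&=-4\mu(\Omega-\omega).\label{eqo}
\end{align}
In particular $S\geq\mu$ and $S\geq P$. Section~\ref{sec:axi} uses only these three field equations.

The axis is no obstacle to the maximum principle (cf.~\cite{pareja}). The expression $x^{-n}\nabla\cdot(\sigma^n\nabla f)$ equals ${\rm div}(B^n\,{\rm grad}f)$ on $\mathbb R^{n+2}$, with $x$ the distance from the $z$ axis. If $f$ is $C^1$ up to the axis, the flux $\sigma^n\partial_xf$ vanishes there. A differential inequality valid for $x>0$ then holds weakly across the axis, and the weak and strong maximum principles apply (\cite{gt}, Theorems~8.1 and~8.19). The same is true for $L$, with $n=3$.

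Applied to~(\ref{eqn}), this gives $-H\leq\nu\leq0$. Next assume $\Omega_*>0$ and put $w=\Omega_*-\omega$. By~(\ref{eqo}),
\begin{equation}\label{eqw}
Lw\leq4\mu w,
\end{equation}
and $w\to\Omega_*$ at infinity. Hence $w>0$ everywhere. The function $\chi=\ln(w/\Omega_*)$ vanishes at infinity and satisfies
\begin{equation}\label{eqchi}
L\chi+|\nabla\chi|^2\leq4\mu .
\end{equation}

\section{Stationary axially symmetric case}
\label{sec:axi}

Choose any point of the axis as the origin, and let $h=-\nu(0)$. We must compare $\chi(0)$ with $\nu(0)$. The difficulty is that $\nu$ obeys a three-dimensional equation and $\chi$ a five-dimensional one, and that both involve the unknown function $\sigma$. We overcome it by replacing $1/r$ and $\cos\vartheta$ with two functions adapted to $\sigma$.

{\it The Green function.} The function $B$ is bounded above and below by positive constants. The equation ${\rm div}(B\,{\rm grad}\,\Gamma)=-4\pi\delta_0$ on $\mathbb R^3$ therefore has a unique solution vanishing at infinity, and $c_1/r\leq\Gamma\leq c_2/r$ with $c_1>0$~\cite{lsw}. This solution is axisymmetric. Away from the origin it is of class $C^{2,a}$ and satisfies $\Delta_\sigma\Gamma=0$.

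Let $B_*=B(0)$ when $\lambda\to0$, and $B_*=1$ when $\lambda\to\infty$. In both limits $B(\lambda\,\cdot)\to B_*$ in $C^{1,a}$ on compact subsets of $\mathbb R^3\setminus\{0\}$. By Schauder's estimates the family $\lambda\Gamma(\lambda\,\cdot)$ is precompact in $C^2$ on such sets. Every limit is harmonic and bounded by $c_2/r$, so it is a multiple of $1/r$. The flux fixes the multiple, and thus
\begin{equation}\label{scal}
\lambda\Gamma(\lambda\,\cdot)\longrightarrow\frac{1}{B_*r}\quad\mbox{in }C^2_{\rm loc}(\mathbb R^3\setminus\{0\}).
\end{equation}

{\it The conjugate function.} Since $\nabla\cdot(\sigma\nabla\Gamma)=0$, there is a function $\Theta$ with
\begin{equation}\label{theta}
\partial_x\Theta=\sigma\,\partial_z\Gamma,\qquad\partial_z\Theta=-\sigma\,\partial_x\Gamma .
\end{equation}
It is constant on each half of the axis, and we take $\Theta=1$ on the upper half. Then
\[
1-\Theta=\int_0^\vartheta\left(-r^2B\,\partial_r\Gamma\right)\sin\vartheta'\,{\rm d}\vartheta' .
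\]
The normalization of $\Gamma$ gives $\Theta=-1$ on the lower half. By~(\ref{scal}), $\Theta-\cos\vartheta\to0$ uniformly as $r\to0$ and as $r\to\infty$. Moreover $\nabla\cdot(\sigma^{-1}\nabla\Theta)=0$, so the maximum principle gives $|\Theta|<1$ for $x>0$. We define
\begin{equation}\label{defs}
s=\sqrt{1-\Theta^2},\qquad X=-\nabla\ln\Gamma,\qquad E=\frac{\sigma^2\Gamma^2}{s^2},\qquad\psi=\frac12\ln E .
\end{equation}
If $P=0$, then $B=1$, $\Gamma=1/r$, $s=\sin\vartheta$ and $\psi=0$. Thus $\psi$ measures the effect of pressure.

We check that $\psi$ is regular on the axis. For $z>0$, Eq.~(\ref{theta}) gives
\begin{equation}\label{kdef}
k\equiv\frac{1-\Theta}{\sigma^2}=-\frac1{B^2}\int_0^1(B\,\partial_z\Gamma)(\tau x,z)\,\tau\,{\rm d}\tau ,
\end{equation}
so $k$ is $C^1$ up to the axis. The equation for $\Theta$ together with~(\ref{eqs}) yields
\[
\nabla\cdot(\sigma^3\nabla k)=-4P\sigma^3k\leq0 .
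\]
Since $k>0$ off the axis, the strong maximum principle gives $k>0$ on it as well. The same argument applies to $1+\Theta$ for $z<0$. Hence $\psi$ is $C^1$ on the closed half-plane with the origin removed. Inserting~(\ref{scal}) into~(\ref{theta}) and~(\ref{kdef}) shows that $\psi\to0$ and $r|\nabla\psi|\to0$ uniformly as $r\to0$ and as $r\to\infty$.

{\it The equation for $\psi$.} From~(\ref{theta}) and~(\ref{defs}) we have
\begin{equation}\label{ids}
X\cdot\nabla\Theta=0,\qquad|\nabla\Theta|^2=Es^2|X|^2,\qquad\nabla\ln\sigma=\nabla\psi+\nabla\ln s+X .
\end{equation}
Consequently $\Delta_\sigma\Theta=2\nabla\ln\sigma\cdot\nabla\Theta=2(\nabla\psi+\nabla\ln s)\cdot\nabla\Theta$. The chain rule then gives
\[
\Delta_\sigma\ln s=-\frac{\Theta}{s^2}\Delta_\sigma\Theta-\frac{|\nabla\Theta|^2}{s^2}-2|\nabla\ln s|^2
=2\nabla\psi\cdot\nabla\ln s-E|X|^2 .
\]
We also have $\Delta_\sigma\ln\sigma=2P$ and $\Delta_\sigma\ln\Gamma=-|X|^2$. Since $\psi=\ln\sigma+\ln\Gamma-\ln s$, it follows that
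\begin{equation}\label{eqpsi}
{\cal D}\psi=2P-(1-E)|X|^2,\qquad\mbox{where}\quad{\cal D}=\Delta_\sigma+2\nabla\ln s\cdot\nabla .
\end{equation}

{\it Three currents.} Call a function $f$ admissible if it has the following properties. It is $C^1$ on the closed half-plane without the origin, and its second derivatives are locally integrable for $x>0$. As $r\to0$ and $r\to\infty$ it tends uniformly to constants $f(0)$ and $f(\infty)$, while $r|\nabla f|\to0$ uniformly. The functions $\nu$, $\chi$, $\psi$ and polynomials in them are admissible. For admissible $f$ put
\[
J_1[f]=\sigma(\Gamma\nabla f-f\nabla\Gamma),\qquad J_2[f]=s^2J_1[f],\qquad J_3[f]=-\sigma s^2f\nabla\Gamma .
\]
Because $\nabla s\cdot\nabla\Gamma=0$, their divergences are
\begin{equation}\label{divs}
\nabla\cdot J_1=\sigma\Gamma\,\Delta_\sigma f,\qquad
\nabla\cdot J_2=\sigma\Gamma\,s^2{\cal D}f,\qquad
\nabla\cdot J_3=\sigma\Gamma\,s^2X\cdot\nabla f .
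\end{equation}
Define the flux of a vector field $V$ through a semicircle by $\Phi(r)=\frac12\int_0^\pi V_r\,r\,{\rm d}\vartheta$. At both ends $\sigma\Gamma$ is bounded, $-r\sigma\,\partial_r\Gamma\to\sin\vartheta$ and $s\to\sin\vartheta$. The fluxes of $J_1$, $J_2$, $J_3$ therefore tend to
\begin{equation}\label{flux}
f,\qquad\tfrac23f,\qquad\tfrac23f,
\end{equation}
respectively, with $f$ evaluated at $0$ or $\infty$. All three currents vanish on the axis. If a sum $V$ of such currents has $\nabla\cdot V\geq0$, the divergence theorem gives
\begin{equation}\label{mono}
\Phi(\infty)-\Phi(0)=\frac12\int\nabla\cdot V\,{\rm d}x\,{\rm d}z\geq0 .
\end{equation}

{\it The sign of $\psi$.} Let $\psi_+=\max(\psi,0)$ and take $V=J_2[\psi_+^2/2]$. By~(\ref{eqpsi}),
\[
\nabla\cdot V=\sigma\Gamma s^2\left\{|\nabla\psi_+|^2+\psi_+\left[2P+(E-1)|X|^2\right]\right\}.
\]
All terms are non-negative, since $E>1$ wherever $\psi_+>0$. Both limiting fluxes vanish. By~(\ref{mono}) $\psi_+$ is constant, and hence zero. Thus
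\begin{equation}\label{schwarz}
\psi\leq0,\qquad\mbox{that is,}\qquad\sigma^2\Gamma^2+\Theta^2\leq1 .
\end{equation}
This comparison is modelled on Ahlfors' form of the Schwarz lemma~\cite{ahlfors}.

{\it The dragging equation.} By the last relation in~(\ref{ids}),
\[
L={\cal D}+2X\cdot\nabla+2\nabla(\psi-2\nu)\cdot\nabla .
\]
Completing the square in $\nabla\chi$ in~(\ref{eqchi}), we find
\begin{equation}\label{step1}
{\cal D}\chi+2X\cdot\nabla\chi\leq4\mu+|\nabla(\psi-2\nu)|^2 .
\end{equation}
It remains to bound the last term by divergences. Put
\[
\hat\nu=\nu+H\geq0,\qquad F=\tfrac12\psi^2-2\psi\hat\nu ,
\]
so that $F(0)=F(\infty)=0$. The product rule gives
\[
|\nabla(\psi-2\nu)|^2={\cal D}F+(2\hat\nu-\psi)\,{\cal D}\psi+2\psi\,{\cal D}\nu+4|\nabla\nu|^2 .
\]
We substitute~(\ref{eqpsi}), $\psi=-|\psi|$ and $s^2{\cal D}\nu=s^2S-2\Theta\nabla\Theta\cdot\nabla\nu$. The result is
\begin{align}
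s^2|\nabla(\psi-2\nu)|^2-s^2{\cal D}F={}&2\hat\nu s^2\left[2P-(1-E)|X|^2\right]+2|\psi|s^2(P-S)\nonumber\\
&+|\psi|\left[4\Theta\nabla\Theta\cdot\nabla\nu-(1-E)s^2|X|^2\right]+4s^2|\nabla\nu|^2 .\label{four}
\end{align}
Since $E\leq1$, $s\leq1$ and $0\leq P\leq S$, the first term on the right is at most $4\hat\nu S$, and the second is non-positive. The third vanishes where $E=1$. Where $E<1$, we use $|\nabla\Theta|=\sqrt E\,s|X|$ and maximize over $s|X|$, which bounds the bracket by $4\Theta^2E|\nabla\nu|^2/(1-E)$. Furthermore,
\[
|\psi|=\frac12\ln\frac1E\leq\frac{1-E}{2E},
\]
so the third term is at most $2\Theta^2|\nabla\nu|^2$. As $2\Theta^2+4s^2\leq4$, we conclude that
\begin{equation}\label{step2}
s^2|\nabla(\psi-2\nu)|^2\leq s^2{\cal D}F+4\hat\nu S+4|\nabla\nu|^2=s^2{\cal D}F+2\Delta_\sigma\hat\nu^2 .
\end{equation}

Now multiply~(\ref{step1}) by $s^2$, and use~(\ref{step2}) and $s^2\mu\leq S=\Delta_\sigma\nu$. This gives
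\[
s^2\left({\cal D}\chi+2X\cdot\nabla\chi\right)\leq\Delta_\sigma\left(4\nu+2\hat\nu^2\right)+s^2{\cal D}F .
\]
By~(\ref{divs}), the vector field
\[
V=J_1[4\nu+2\hat\nu^2]+J_2[F-\chi]-2J_3[\chi]
\]
has non-negative divergence. By~(\ref{flux}), its limiting fluxes are
\[
\Phi(\infty)=2H^2,\qquad\Phi(0)=-4h+2(H-h)^2-2\chi(0).
\]
Inequality~(\ref{mono}) therefore reads
\[
-\chi(0)\leq h\,(2+2H-h).
\]
This bounds $1-\omega/\Omega_*$ from below. The reflection $\varphi\to-\varphi$ gives the same bound for $1+\omega/\Omega_*$. We have proved the following statement.

\medskip
{\it Let $\alpha\neq0,3/2$. In every regular configuration obeying~(\ref{ec}), with $\Omega_*>0$, the inequality
\[
\frac{|\omega|}{\Omega_*}\leq1-\exp\left[-h\,(2+2H-h)\right]
\]
holds at each point of the rotation axis.}
\medskip

If the potential is deepest at the point considered, then $h=H$ and the bound becomes $1-|\omega|/\Omega_*\geq N^{2+h}$.

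In weak fields the bound is $2h$ to leading order, and the coefficient $2$ is the best possible at Newtonian order. Indeed, for rigid rotation and Newtonian density $\epsilon={\cal R}/\alpha$, Eqs.~(\ref{eqn}) and~(\ref{eqo}) give
\[
h=\int\frac{\epsilon}{r}\,{\rm d}V,\qquad\frac{\omega(0)}{\Omega}=2\int\frac{\epsilon\sin^2\vartheta}{r}\,{\rm d}V .
\]
At the centre of a Maclaurin spheroid with axis ratio $b<1$, the mean of $\cos^2\vartheta$ with weight $\epsilon/r$ equals
\[
\int_0^1\frac{y^2\,{\rm d}y}{b^2+(1-b^2)y^2}\bigg/\int_0^1\frac{{\rm d}y}{b^2+(1-b^2)y^2}\leq\frac{4b}{\pi}.
\]
Thus $\omega(0)/(\Omega h)\to2$ as the spheroid flattens.

An additional geometric assumption gives a bound off the axis too. Suppose that gravity nowhere points away from the axis, in the sense that $\nabla\sigma\cdot\nabla N\geq0$. Then
\[
LN^4=4N^4\left(S+2\nabla\ln\sigma\cdot\nabla\nu\right)\geq4\mu N^4 .
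\]
By~(\ref{eqw}), $w-\Omega_*N^4$ is a supersolution for $L-4\mu$ that vanishes at infinity, and so it is non-negative. With the reflection $\varphi\to-\varphi$ we get $1-|\omega|/\Omega_*\geq N^4$ in the whole space.

\section{Slowly rotating spherical case}
\label{sec:slow}

We now take one of the static stars considered in Ref.~\cite{mr} and rotate it rigidly, to first order in $\Omega>0$. In this section $r$ is the areal radius, and the static metric is
\[
{\rm d}s^2=-N^2{\rm d}t^2+\frac{{\rm d}r^2}{1-2{\cal M}(r)/r}+r^2\left({\rm d}\vartheta^2+\sin^2\vartheta\,{\rm d}\varphi^2\right).
\]
We assume a regular centre, a finite radius, no horizon and bounded $\varrho$ and $p$. Of the conditions~(\ref{ec}) we keep only the first, with $\varrho+p\not\equiv0$. We denote central values by the index $c$, and write $N_c={\rm e}^{-h}=1/(1+z_c)$.

Put $j=\sqrt{1-2{\cal M}/r}/N$ and $f=-\ln j$. The static equations give
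\[
\frac{{\rm d}f}{{\rm d}r}=\frac{4\pi}{\alpha}\,\frac{r(\varrho+p)}{1-2{\cal M}/r}\geq0 ,
\]
so $f$ rises from $-h$ at the centre to $0$ at the surface. Since ${\cal R}+{\cal P}=\varrho+p$, the function $w=\Omega-\omega$ obeys Hartle's equation~\cite{hartle} in its usual form,
\begin{equation}\label{hartle}
\frac{{\rm d}}{{\rm d}r}\left(r^4j\,\frac{{\rm d}w}{{\rm d}r}\right)=-4r^3\,\frac{{\rm d}j}{{\rm d}r}\,w .
\end{equation}
Outside the star $w=\Omega-2J/r^3$, where $J$ is the angular momentum. Integration from the centre shows that the regular solution is positive and non-decreasing. With a dot denoting ${\rm d}/{\rm d}\tau$, $\tau=\ln r$, Eq.~(\ref{hartle}) becomes
\begin{equation}\label{hartle2}
\ddot w+3\dot w=\dot f\,(\dot w+4w).
\end{equation}

This equation has two useful integrals. First, $\eta=\dot w/w\geq0$ vanishes as $\tau\to\pm\infty$ and satisfies $\dot\eta+\eta(\eta+3)=(\eta+4)\dot f$. Dividing by $\eta+4$ and integrating, we find
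\begin{equation}\label{int1}
h=\int_{-\infty}^\infty\eta\,\frac{\eta+3}{\eta+4}\,{\rm d}\tau>\frac34\int_{-\infty}^\infty\eta\,{\rm d}\tau=\frac34\ln\frac{\Omega}{w_c}.
\end{equation}
Second, by~(\ref{hartle2}) the derivative of $j(\dot w+4w)$ is $j\dot w$. Therefore
\begin{equation}\label{int2}
4\Omega-\frac{4w_c}{N_c}=\int_{-\infty}^\infty j\dot w\,{\rm d}\tau>\Omega-w_c .
\end{equation}
The inequality is strict because $j\geq1$ everywhere, while both $j>1$ and $\dot w>0$ hold wherever $-h<f<0$. Together these relations give $N_c^{4/3}<w_c/\Omega<3N_c/(4-N_c)$, or
\begin{equation}\label{range}
\frac{4z_c}{3+4z_c}<\frac{\omega_c}{\Omega}<1-(1+z_c)^{-4/3}.
\end{equation}

To show that~(\ref{range}) cannot be improved, we first realize an arbitrary profile $f$ by a star. Let $f(\tau)$ be smooth and non-decreasing, equal to $-h$ for large negative $\tau$ and to $0$ for large positive $\tau$. Put $N^2=U$ and $1-2{\cal M}/r=U{\rm e}^{-2f}$. Then
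\[
G^r{}_r=\frac{{\rm e}^{-2f}(U+\dot U)-1}{r^2},\qquad
G^\vartheta{}_\vartheta=\frac{{\rm e}^{-2f}}{2r^2}\left[\ddot U+\dot U-\dot f\,(\dot U+2U)\right].
\]
The source is a perfect fluid precisely when these are equal, that is, when
\[
-\ddot U+(1+\dot f)(\dot U+2U)=2{\rm e}^{2f}.
\]
The constants ${\rm e}^{-2h}/(1+\max\dot f)$ and $1$ are a subsolution and a supersolution of this linear equation. Solving Dirichlet problems on growing intervals gives a solution on the whole line lying between them.

Where $f$ is constant, $U={\rm e}^{2f}+C_1r^2+C_2/r$. Boundedness forces $C_2=0$ near the centre and $C_1=0$ near infinity. The centre is therefore regular, with $N_c={\rm e}^{-h}$, and the exterior is that of Schwarzschild. The functions $\varrho$ and $p$ follow from~(\ref{rastall}) and~(\ref{eff}) for any $\alpha$, and $\dot f\geq0$ is the required energy condition.

Now keep $h$ fixed and choose $f$ with $\dot f\leq\delta$. At $\eta=4\delta/3$ we would have $\dot\eta<0$, so $\eta\leq4\delta/3$ throughout. Hence $(\eta+3)/(\eta+4)\leq3/4+\delta/12$, and~(\ref{int1}) tends to an equality as $\delta\to0$.

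Alternatively, let $\dot f$ be supported in an interval of length $\delta$. Then $\dot w=0$ before this interval and $j=1$ after it. Also $\dot w\leq j(\dot w+4w)\leq4\Omega$, because the middle expression increases to $4\Omega$. It follows that
\[
\int(j-1)\dot w\,{\rm d}\tau\leq4\Omega\,\delta\,({\rm e}^h-1),
\]
and~(\ref{int2}) tends to an equality as $\delta\to0$. Finally, linear interpolation between two profiles changes $\omega_c/\Omega$ continuously. We arrive at the second result.

\medskip
{\it Fix $\alpha\neq0,3/2$ and $z_c>0$. The values of $\omega_c/\Omega$ taken by slowly and rigidly rotating perfect fluid stars with $(\varrho+p)/\alpha\geq0$ and central redshift $z_c$ form exactly the open interval~(\ref{range}).}
\medskip

Both ends of the interval equal $4z_c/3+O(z_c^2)$, in agreement with Thirring's coefficient. The interval remains narrow in strong fields. For example, $z_c=1$ gives $0.571<\omega_c/\Omega<0.604$ for every equation of state. Further restrictions on the matter, such as positive density, can only narrow it.

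\section{Machian content of Rastall's equations}
\label{sec:mach}

The argument of Ref.~\cite{mr} rests on the factor $g_{\mu\nu}$ in ${\cal T}_{\mu\nu}$, which for $\alpha\neq1$ was found to add a term proportional to $\varrho\phi$ to the Poisson equation for the Newtonian potential $\phi$. This factor disappears when an index is raised, and for a static fluid ${\cal T}^t{}_t=-{\cal R}$ contains no potential. The extra term arises if one keeps $g_{tt}=-(1+2\phi)$ but replaces $T_{tt}=(1+2\phi)\varrho$ by $\varrho$. The exact static equation, which is the covariant form of~(\ref{eqn}), is
\begin{equation}
\frac{D^2N}{N}=\frac{4\pi}{\alpha}\left({\cal R}+3{\cal P}\right)=4\pi\left[\varrho+\frac{3(2-\alpha)}{\alpha}\,p\right],
\end{equation}
where $D^2$ is the Laplacian of the spatial metric. Here $\alpha$ changes only the weight of the pressure, in agreement with the weak-field analysis of Ref.~\cite{nogales}. The form of the source thus provides no evidence of an additional Machian effect.

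An invariant dependence of the inertial frames on the potential does exist, and it is expressed by~(\ref{main}) and~(\ref{range}). Both sides of these inequalities are observable. The dragging is read from a gyroscope, and $1/N-1$ is the redshift of light with zero angular momentum emitted by a locally non-rotating observer.

The exponent $h(2+2H-h)$ increases with $h$ on $[0,H]$, so it never exceeds $H(2+H)$. If a gyroscope anywhere on the axis is dragged with the fraction $d=|\omega|/\Omega_*$, the largest redshift $z_{\max}={\rm e}^H-1$ must therefore satisfy
\begin{equation}
\ln(1+z_{\max})\geq\sqrt{1+\ln\frac1{1-d}}-1 .
\end{equation}
No choice of shape, equation of state or rotation law compatible with~(\ref{ec}) lets the dragging on the axis approach perfection at bounded redshift. For slowly rotating stars~(\ref{range}) also gives the converse. Along any sequence of such stars, $\omega_c/\Omega\to1$ if and only if $z_c\to\infty$. The behaviour found by Brill and Cohen for a shell is thus shared by all these fluid spheres, with optimal rates.

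The parameter $\alpha$ occurs in neither inequality, and the set~(\ref{range}) of attainable values is the same for every $\alpha$. Measured in this way, Rastall's theory is exactly as Machian as Einstein's.

\section*{Concluding remark}

We have shown that the gravitational potential limits the dragging of inertial frames on the axis of any regular rotating fluid obeying~(\ref{ec}), and that for slow rotation it determines the central dragging up to the optimal interval~(\ref{range}). The quadratic terms in the exponent of~(\ref{main}) are not claimed to be optimal. Their derivation did not use the equation of hydrostatic equilibrium, and it remains open whether equilibrium implies the stronger inequality $1-|\omega|/\Omega_*\geq N^2$ on the axis.

\end{document}
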